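\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[width=16.5cm,height=23cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cone}{/\!/}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{The image of $J$ in commutative ring spectra of characteristic $2^{r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an $E_{\infty}$ ring spectrum in which $2^{r}$ and $\eta$ vanish can detect the Hopf map $\sigma$
if and only if $r\geq 3$.
This disproves a conjecture of Baker on the characteristic of $H\ZZ/2^{r}$.
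More generally, the universal such ring spectrum detects the generator of the image of $J$ in degree $8k-1$
as soon as $r\geq 4k-2+\lfloor\log_{2}(8k/3)\rfloor$.
\end{abstract}

\section{Introduction}
\label{section:introduction}

Let $A$ be an $E_{\infty}$ ring spectrum, localized at a prime $p$.
The kernel of the unit $\pi_{\ast}\Sph\to\pi_{\ast}A$ is the analogue of the characteristic of a commutative ring.
Because of power operations, a few classes in this kernel can force many others to lie in it.
To measure this effect for $\alpha\in\pi_{\ast}\Sph$, one forms the \emph{$E_{\infty}$ cone} $\Sph\cone\alpha$,
the free $E_{\infty}$ ring spectrum on the pointed spectrum $\Sph\to\Sph/\alpha$.
For two classes one sets
\begin{equation}
\label{equation:cone}
\Sph\cone(\alpha,\alpha')=\Sph\cone\alpha\wedge\Sph\cone\alpha'.
\end{equation}
A stable stem vanishes in \eqref{equation:cone} exactly when it vanishes in every $E_{\infty}$ ring spectrum
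with $\alpha=\alpha'=0$.

Baker \cite[Definition 3.1]{Baker} defines a \emph{characteristic} for $A$ by attaching to $\Sph$ a minimal family of
$E_{\infty}$ cells that kills the kernel of the unit of $A$.
In particular, the units of $A$ and of its characteristic have the same kernel.
He conjectures in \cite[Conjecture 4.3]{Baker} that, for $r>1$, the cone $\Sph\cone(2^{r},\eta)$ is a characteristic
for $H\ZZ/2^{r}$.
All positive stable stems would then vanish in every $E_{\infty}$ ring spectrum with $2^{r}=\eta=0$.
In this paper we disprove the conjecture.
Write $\rho_{k}\in\pi_{8k-1}\Sph$ for a generator of the $2$-primary image of $J$, so that we may take $\rho_{1}=\sigma$.

\begin{theorem}
\label{theorem:main}
Let $r,k\geq 1$.
\begin{enumerate}
\item[(i)] The class $\rho_{k}$ is nonzero in $\pi_{8k-1}(\Sph\cone(2^{r},\eta))$ whenever
\begin{equation}
\label{equation:bound}
r\geq 4k-2+\lfloor\log_{2}(8k/3)\rfloor.
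\end{equation}
\item[(ii)] The class $\sigma$ is nonzero in $\pi_{7}(\Sph\cone(2^{r},\eta))$ if and only if $r\geq 3$.
\end{enumerate}
\end{theorem}

Since $H\ZZ/2^{r}$ has no homotopy in positive degrees, we obtain the following.

\begin{corollary}
For every $r\geq 3$, the cone $\Sph\cone(2^{r},\eta)$ is not a characteristic for $H\ZZ/2^{r}$.
Its unit is nonzero in at least $r/4-O(\log r)$ positive degrees.
\end{corollary}

We do not decide whether $\Sph\cone(4,\eta)$ is a characteristic for $H\ZZ/4$;
by part (ii), a counterexample there would need a class other than $\sigma$.
We also leave open the odd-primary Conjectures 4.2 and 4.4 of \cite{Baker},
though Corollary~\ref{corollary:odd} shows that the vanishing statements they predict are equivalent.

The model for the conjecture is Steinberger's theorem that an $H_{\infty}$ ring spectrum with $p=0$ is a wedge of
Eilenberg--Mac Lane spectra \cite[Theorem III.4.1]{BMMS}.
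Szymik studied the universal example $\Sph\cone p$ in \cite{Szymik}.
The closest earlier work is \cite[\S4]{Baker}.
There Baker shows that $\nu$ vanishes in $\Sph\cone\eta$, and that $\Sph\cone(2^{r},\eta)$ becomes a wedge of
Eilenberg--Mac Lane spectra after one more class in degree $2$ is killed.
He also finds that $\sigma$ is harder to kill than $\nu$, and warns that the conjecture may be too optimistic.
Without the relation $2^{r}=0$, the image of $J$ can be detected by the $e$-invariant of Adams \cite{AdamsJ},
in the cobordism form of Conner--Floyd \cite{CF}; we claim no novelty for that.
But $\Sph\cone(2^{r},\eta)$ is rationally trivial, hence $K(n)$-acyclic for all finite $n$ \cite{MNN},
so the $e$-invariant does not apply to it directly.
We use Adams filtration to bridge the gap.
The idea of bounding Adams filtration by the divisibility of characteristic numbers goes back to Maunder \cite{Maunder}.

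The proof finds the classes after inverting $2$, and then controls their divisibility by working modulo $2$.
Section~\ref{section:cones} prepares the ingredients and Section~\ref{section:J} assembles them, in the following steps.
\begin{enumerate}
\item[Step 1]
Lemma~\ref{lemma:filtration} shows that smashing with $\Sph\cone p^{r}$ kills only classes of Adams filtration at least $r$.
So we need an upper bound for the filtration of $\rho_{k}$ in $\Sph\cone\eta$.
\item[Step 2]
With $2$ inverted, the image of $\Sph\cone\eta$ in complex cobordism is $\QQ[v_{1}]$.
By Lemma~\ref{lemma:einvariant}, the $e$-invariant of $\rho_{k}$ contains the term $v_{1}^{4k-3}v_{2}/2$.
This yields a characteristic number that detects $\rho_{k}$ and restricts to a torsion class on $\Sph\cone\eta$.
\item[Step 3]
The Bockstein spectral sequence bounds the order of that torsion class, see Lemma~\ref{lemma:eta}.
Proposition~\ref{proposition:detection} turns this into a bound on Adams filtration, and \eqref{equation:bound} follows.
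\item[Step 4]
Proposition~\ref{proposition:pi7} computes $\pi_{7}(\Sph\cone\eta)\cong\ZZ/8$ and identifies $\sigma$ with four times a generator.
Hence \eqref{equation:bound} is sharp for $k=1$.
\end{enumerate}

\subsection{Notation}
All spectra and abelian groups are localized at $p$, and we write $\ZZ$ for $\ZZ_{(p)}$.
The prime is arbitrary in \S\ref{subsection:tower} and \S\ref{subsection:detection}, and is $2$ elsewhere.
\medskip

\begin{tabular}{l|l}
$\Sph$, $MU$, $BP$, $ku$ & sphere, complex cobordism, Brown--Peterson, connective $K$-theory spectra \\
$H_{\ast}X$ & homology with coefficients in $\ZZ$ \\
$F^{s}\pi_{\ast}X$ & classes of mod-$p$ Adams filtration at least $s$ \\
$Z_{r}$, $R$ & the $E_{\infty}$ cones $\Sph\cone p^{r}$ and $\Sph\cone\eta$ \\
$QS^{2}$ & the space $\Omega^{\infty}\Sigma^{\infty}S^{2}$ \\
$\nu_{2}(k)$ & $2$-adic valuation of $k$
\end{tabular}

\section{$E_{\infty}$ cones}
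\label{section:cones}

We shall use the following observation twice.
If $E$ is an $E_{\infty}$ ring spectrum in which $\alpha\in\pi_{d}\Sph$ vanishes,
then $E\wedge\Sph/\alpha\simeq E\vee\Sigma^{d+1}E$ as a pointed $E$-module.
Therefore $E\wedge\Sph\cone\alpha$ is the free $E_{\infty}$ $E$-algebra on one class of degree $d+1$,
carried by the top cell of $\Sph/\alpha$.

\subsection{The cones on powers of $p$}
\label{subsection:tower}

Recall that maps of spectra do not lower Adams filtration, and that a map which is zero on mod-$p$ homology
raises it by at least one.

\begin{lemma}
\label{lemma:filtration}
For every spectrum $X$ and every $r\geq 1$, the kernel of $\pi_{\ast}X\to\pi_{\ast}(X\wedge Z_{r})$ is contained in
$F^{r}\pi_{\ast}X$.
\end{lemma}
\begin{proof}
Let $\overline{Z}_{r}$ be the cofiber of the unit $\Sph\to Z_{r}$.
The $H\FF_{p}$-algebra $H\FF_{p}\wedge Z_{r}$ is free on a class $z_{r}$ of degree $1$.
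In particular the unit is injective on mod-$p$ homology, and $H_{\ast}(\overline{Z}_{r};\FF_{p})$ is its cokernel.

For $r\geq 2$ there is a map $\Sph/p^{r}\to\Sph/p^{r-1}$ under $\Sph$, of degree $p$ on the top cell.
It induces an $E_{\infty}$ map $Z_{r}\to Z_{r-1}$ which sends $z_{r}$ to $pz_{r-1}=0$.
By freeness, $H\FF_{p}\wedge Z_{r}\to H\FF_{p}\wedge Z_{r-1}$ factors through the unit $H\FF_{p}$.
So $\overline{Z}_{r}\to\overline{Z}_{r-1}$ is zero on mod-$p$ homology.
The connecting map $\partial\colon\overline{Z}_{r}\to\Sigma\Sph$ is the composite
\[
\overline{Z}_{r}\to\overline{Z}_{r-1}\to\dots\to\overline{Z}_{1}\to\Sigma\Sph .
\]
The last map is also zero on mod-$p$ homology, since the unit of $Z_{1}$ is injective on it.
By the K\"unneth theorem, $1_{X}\wedge\partial$ is a composite of $r$ maps that vanish on mod-$p$ homology.
Its image on homotopy groups is the kernel in question.
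\end{proof}

\begin{corollary}
\label{corollary:odd}
Let $p$ be odd.
A class in $\pi_{\ast}\Sph$ vanishes in $\Sph\cone\alpha_{1}$ if and only if it vanishes in $\Sph\cone(p^{r},\alpha_{1})$ for all $r$.
\end{corollary}
\begin{proof}
The spectrum $\Sph\cone\alpha_{1}$ is connective and of finite type, so its Adams filtration is separated.
Now apply Lemma~\ref{lemma:filtration}.
\end{proof}

\subsection{The cone on $\eta$}
\label{subsection:eta}

Let $bu=\Sigma^{2}ku$, and let $\Sigma^{2}\Sph\to bu$ be the inclusion of the bottom cell.
The Thom spectrum of the resulting infinite loop map $QS^{2}\to BU$ is $R=\Sph\cone\eta$ \cite[Theorem 4.10]{AB}.
This gives an $E_{\infty}$ map $R\to MU$, which we fix.

\begin{lemma}
\label{lemma:eta}
The ring $\pi_{\ast}R\otimes\QQ$ is polynomial on one class of degree $2$.
For $k\geq 1$, the torsion subgroup of $H_{8k-1}R$ is annihilated by $2^{a(k)}$, where
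\[
a(k)=\lfloor\log_{2}(8k/3)\rfloor\geq 1 .
\]
\end{lemma}
\begin{proof}
The algebra $H\ZZ\wedge R$ is free on a class $x$ of degree $2$.
This proves the first claim, and shows that $H_{\ast}R\cong H_{\ast}QS^{2}$.

The mod-$2$ homology of $QS^{2}$ is polynomial on $x$ and the admissible Dyer--Lashof monomials $Q^{I}x$ of excess
greater than $2$.
Its Bockstein spectral sequence is computed in \cite[Theorem I.4.13]{CLM}.
For $i\geq 2$ it is
\[
E^{i}=\FF_{2}[x]\otimes\bigotimes_{y}\FF_{2}[y^{2^{i-1}}]\otimes\Lambda\bigl(\beta_{i}(y^{2^{i-1}})\bigr),
\qquad \beta_{i}(x)=0,
\]
where $y$ runs through the generators $Q^{I}x$ of even degree with nonzero first Bockstein.
The lowest of these is $Q^{4}x$, in degree $6$.
So for $i\geq 2$ the differential $\beta_{i}$ vanishes on classes of degree less than $3\cdot 2^{i}$.
A summand $\ZZ/2^{i}$ of $H_{8k-1}R$ with $i\geq 2$ therefore forces $3\cdot 2^{i}\leq 8k$.
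\end{proof}

\subsection{Some classes in complex cobordism}
\label{subsection:MU}

We regard $\pi_{\ast}MU\subset H_{\ast}MU\subset\pi_{\ast}MU\otimes\QQ$ through the Hurewicz map.
Choose polynomial generators $x_{i}\in\pi_{2i}MU$ such that $x_{2^{j}-1}$ is the image of the Hazewinkel generator $v_{j}$
under Quillen's ring map $BP\to MU$.
In particular $x_{1}=v_{1}$ and $x_{3}=v_{2}$.
In terms of the coefficients $l_{j}$ of the logarithm,
\[
v_{j}=2l_{j}-\sum_{0<i<j}l_{i}v_{j-i}^{2^{i}} .
\]
By induction, $v_{j}/2$ lies in $H_{\ast}MU$ and is congruent to $l_{j}$ modulo decomposables.
The remaining $x_{i}$ are already indecomposable generators of $H_{\ast}MU$ \cite[Theorem 3.1.5]{Ravenel}.
Thus
\begin{equation}
\label{equation:homologyMU}
H_{\ast}MU=\ZZ[y_{1},y_{2},\dots],
\qquad
y_{i}=
\begin{cases}
x_{i}/2 & \text{if $i+1$ is a power of $2$,}\\
x_{i} & \text{otherwise.}
\end{cases}
\end{equation}

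At any prime, a class $\alpha\in\pi_{2n-1}\Sph$ with $n\geq 1$ lifts to a class $\widetilde{\alpha}\in\pi_{2n}(MU/\Sph)$,
unique up to $\pi_{2n}MU$.
The Hurewicz image of $\widetilde{\alpha}$ lies in $H_{2n}(MU/\Sph)=H_{2n}MU$, and defines the \emph{$e$-invariant}
\[
e(\alpha)\in\pi_{2n}MU\otimes\QQ/\ZZ .
\]

\begin{lemma}
\label{lemma:einvariant}
The invariant $e(\rho_{k})$ is an odd multiple of
\[
\frac{(x_{1}^{4}+8x_{1}x_{3})^{k}}{2^{4+\nu_{2}(k)}} .
\]
\end{lemma}
\begin{proof}
This is well known.
By naturality we may work with $BP$.
The $e$-invariant then takes values in the primitives of $BP_{8k}\otimes\QQ/\ZZ$,
which form the group $\Ext^{1,8k}$ of the Adams--Novikov spectral sequence.
This group is cyclic of order $2^{4+\nu_{2}(k)}$ and is generated by $e(\rho_{k})$
\cite[Theorems 5.2.6 and 5.3.7]{Ravenel}.

The right unit satisfies $\eta_{R}(v_{1})=v_{1}+2t_{1}$ and
$\eta_{R}(v_{2})\equiv v_{2}+v_{1}t_{1}^{2}+v_{1}^{2}t_{1}\bmod 2$.
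Modulo $16$ we get
\[
\eta_{R}(v_{1}^{4})-v_{1}^{4}\equiv 8v_{1}^{3}t_{1}+8v_{1}^{2}t_{1}^{2}\equiv\eta_{R}(8v_{1}v_{2})-8v_{1}v_{2}.
\]
So $v_{1}^{4}+8v_{1}v_{2}$ is invariant modulo $16$, and its $k$th power is invariant modulo $2^{4+\nu_{2}(k)}$.
The displayed fraction is therefore a primitive of order exactly $2^{4+\nu_{2}(k)}$, hence a generator.
\end{proof}

\section{The image of $J$ in characteristic $2^{r}$}
\label{section:J}

\subsection{A detection criterion}
\label{subsection:detection}

Let $A$ be a connective spectrum of finite type, with maps $\Sph\to A\to MU$ whose composite is the unit.
Let $n\geq 1$, and let $\ell\colon\pi_{2n}MU\to\ZZ$ be a surjective homomorphism.
We also write $\ell$ for its extensions to $\pi_{2n}MU\otimes\QQ$ and $\pi_{2n}MU\otimes\QQ/\ZZ$.

\begin{proposition}
\label{proposition:detection}
Let $\alpha\in\pi_{2n-1}\Sph$, and let $m\geq 0$ and $a\geq 1$ be integers such that
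\begin{enumerate}
\item[(a)] $\ell$ vanishes on the image of $\pi_{2n}A\otimes\QQ$,
\item[(b)] $p^{m}\ell$ takes integer values on $H_{2n}MU$,
\item[(c)] $p^{a}$ annihilates the torsion subgroup of $H_{2n-1}A$, and
\item[(d)] $\ell(e(\alpha))\neq 0$ in $\QQ/\ZZ$.
\end{enumerate}
Then the image of $\alpha$ in $\pi_{2n-1}A$ does not lie in $F^{m+a}$.
Consequently $\alpha$ is nonzero in $\pi_{2n-1}(A\wedge Z_{r})$ for all $r\geq m+a$.
\end{proposition}
\begin{proof}
By (b), $p^{m}\ell$ is a class in $H^{2n}MU$.
By (a), its restriction to $A$ is a torsion class.
The torsion subgroup of $H^{2n}A$ is isomorphic to that of $H_{2n-1}A$.
So by (c) the class
\[
c=p^{m+a}\ell\in H^{2n}MU
\]
restricts to zero on $A$.
Define $Y$ by the cofiber sequence
\begin{equation}
\label{equation:Y}
\Sigma^{2n-1}H\ZZ\longrightarrow Y\longrightarrow MU\xrightarrow{\ c\ }\Sigma^{2n}H\ZZ .
\end{equation}
Then $A\to MU$ lifts to $Y$.
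It suffices to prove that $\alpha$ is nonzero in $\pi_{2n-1}Y$ and that $F^{m+a}\pi_{2n-1}Y=0$.

Since $\ell$ is surjective and $\pi_{2n-1}MU=0$, the sequence \eqref{equation:Y} gives
\[
\pi_{2n-1}Y\cong\ZZ/p^{m+a},
\]
generated by the image $g$ of the generator of $\pi_{2n-1}\Sigma^{2n-1}H\ZZ$.
The map $\Sph\to Y$ over $MU$ induces a map of cofibers $MU/\Sph\to\Sigma^{2n}H\ZZ$ that extends $c$.
Comparing the long exact sequences, $\alpha$ maps to
\[
\pm\,c(\widetilde{\alpha})\,g=\pm\,p^{m+a}\ell(\widetilde{\alpha})\,g .
\]
This is nonzero, because $\ell(\widetilde{\alpha})\notin\ZZ$ by (d).

Since $a\geq 1$, the map $c$ is divisible by $p$, so it is zero on mod-$p$ homology.
Hence \eqref{equation:Y} induces a long exact sequence of Adams $E_{2}$ pages.
The $E_{2}$ page of $MU$ is concentrated in even stems \cite[\S3.1]{Ravenel}.
In stem $2n-1$, the $E_{2}$ page of $Y$ is therefore a quotient of that of $\Sigma^{2n-1}H\ZZ$.
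The latter is spanned in filtration $s$ by the permanent cycle detecting $p^{s}$.
It follows that
\[
F^{s}\pi_{2n-1}Y=\ZZ\cdot p^{s}g+F^{s+1}\pi_{2n-1}Y
\]
for all $s\geq 0$.
So the filtration is constant for $s\geq m+a$.
It is separated because $Y$ is connective and of finite type, and we conclude that $F^{m+a}\pi_{2n-1}Y=0$.
The last assertion follows from Lemma~\ref{lemma:filtration}.
\end{proof}

\subsection{The classes $\rho_{k}$}
\label{subsection:rho}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(i)]
We apply Proposition~\ref{proposition:detection} with $A=R$, $n=4k$ and $\alpha=\rho_{k}$.
Let $\ell$ be the coefficient of $x_{1}^{4k-3}x_{3}$ in the monomial basis of $\pi_{8k}MU$.

By Lemma~\ref{lemma:eta}, the image of $\pi_{8k}R\otimes\QQ$ lies in $\QQ\cdot x_{1}^{4k}$.
This gives (a).
By \eqref{equation:homologyMU}, the only basis monomial of $H_{8k}MU$ on which $\ell$ is nonzero is
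\[
y_{1}^{4k-3}y_{3}=x_{1}^{4k-3}x_{3}/2^{4k-2}.
\]
So (b) holds with $m=4k-2$.
Lemma~\ref{lemma:eta} gives (c) with $a=a(k)$.
Finally, by Lemma~\ref{lemma:einvariant}, $\ell(e(\rho_{k}))$ is an odd multiple of $8k/2^{4+\nu_{2}(k)}$.
It therefore equals $1/2\in\QQ/\ZZ$, which gives (d).

Hence $\rho_{k}$ is nonzero in $R\wedge Z_{r}=\Sph\cone(2^{r},\eta)$ for $r\geq 4k-2+a(k)$.
\end{proof}

For $k=1,2,3$ the bound reads $r\geq 3$, $r\geq 8$ and $r\geq 13$.

\begin{remark}
The criterion also applies to the cone on $\sigma$, which admits an $E_{\infty}$ map to $MU$.
Here $\pi_{12}(\Sph\cone\sigma)\otimes\QQ=0$, so condition (a) is empty for $n=6$.
The generator $\zeta$ of $\pi_{11}\Sph$ has nonzero $e$-invariant \cite{AdamsJ}.
Thus $\zeta$ is nonzero in $\Sph\cone\sigma$, and in $\Sph\cone(2^{r},\sigma)$ for large $r$.
Since $\pi_{11}\mathrm{tmf}=0$, the cone $\Sph\cone\sigma$ is not a characteristic for $\mathrm{tmf}$.
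\end{remark}

\subsection{The seventh homotopy group}
\label{subsection:pi7}

It remains to show that $\sigma$ vanishes for $r\leq 2$.
Let $V$ be the cofiber of $\Sigma^{2}\Sph\to bu$, and put $W=\Omega^{\infty}V$.
We use the following facts about $ku$, see \cite[Part III, \S16]{AdamsBlue}.
In terms of the conjugate Milnor generators,
\[
H_{\ast}(ku;\FF_{2})=\FF_{2}[\zeta_{1}^{2},\zeta_{2}^{2},\zeta_{3},\zeta_{4},\dots],
\qquad
Q_{0}\zeta_{3}=\zeta_{2}^{2},
\qquad
Q_{1}\zeta_{3}=\zeta_{1}^{4},
\]
where $Q_{0}$ and $Q_{1}$ are the Milnor primitives.
Moreover, $H_{2j}ku$ modulo torsion is generated by $2^{-j}$ times the $j$th power of the Bott class.
Hence $V$ is $3$-connected, and
\begin{equation}
\label{equation:homologyV}
H_{4}V\cong H_{6}V\cong\ZZ,
\qquad
H_{8}V\cong\ZZ\oplus\ZZ/2,
\qquad
H_{5}V=H_{7}V=H_{9}V=0 .
\end{equation}
Also, $Q_{1}\colon H_{9}(V;\FF_{2})\to H_{6}(V;\FF_{2})$ is surjective.

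The composite $H_{2i}MU\cong H_{2i}BU\to H_{2i}bu\to H_{2i}V$ annihilates decomposables.
The $i$th component of the Chern character takes the value $1/i!$ on the generator of $H_{2i}\mathbb{C}P^{\infty}$.
So for $i\geq 2$ an indecomposable generator of $H_{2i}MU$ maps, modulo torsion, to $2^{i-1}/i!$ times a generator.
By \eqref{equation:homologyMU}, up to units and modulo torsion,
\begin{equation}
\label{equation:images}
x_{2},\ x_{3},\ x_{4}\quad\text{map to}\quad 1,\ 4,\ 1\quad\text{times a generator of}\quad H_{4}V,\ H_{6}V,\ H_{8}V .
\end{equation}

\begin{proposition}
\label{proposition:pi7}
The group $\pi_{7}R$ is cyclic of order $8$, and $\sigma$ maps to four times a generator.
\end{proposition}
\begin{proof}
Let $C$ be the cofiber of the $R$-module map $R\to MU$.
Then $\pi_{7}R$ is the cokernel of $\pi_{8}MU\to\pi_{8}C$.
The Thom isomorphisms for $R$ and $MU$ give equivalences of $E_{\infty}$ $MU$-algebras
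\[
MU\wedge_{R}MU\simeq MU\wedge_{MU\wedge QS^{2}_{+}}(MU\wedge BU_{+})\simeq MU\wedge W_{+} .
\]
Hence $E\wedge_{R}C\simeq E\wedge W$ for every $E_{\infty}$ $MU$-algebra $E$.
Below, $E_{\ast}W$ denotes reduced homology.

Taking $E=H\ZZ$ shows that $C$ is $3$-connected, with $\pi_{4}C\cong H_{4}W\cong H_{4}V$.
By \eqref{equation:images}, this group is generated by the image of $x_{2}$.
So $\pi_{i}R\cong\pi_{i}MU$ for $i\leq 2$, and $\pi_{3}R=0$.
Let $T=\tau_{\leq 2}MU$.
The fiber of $R\to T$ is then $\tau_{\geq 4}R$.
Smashing over $R$ with $C$ gives an exact sequence
\[
\pi_{4}R\otimes\pi_{4}C\to\pi_{8}C\to T_{8}W\to 0 .
\]
The image of the first map is $\pi_{4}R\cdot x_{2}$, which comes from $\pi_{8}MU$.

Next, $W$ is $3$-connected, so the counit $\Sigma^{\infty}BW\to\Sigma V$ is an isomorphism on $T_{9}$.
The bar filtration of $BW$ now gives an exact sequence
\[
T_{4}W\otimes T_{4}W\to T_{8}W\to T_{8}V\to 0 ,
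\]
in which the first map is the Pontryagin product.
The ring map $\pi_{\ast}MU\to T_{\ast}(W_{+})$ sends $x_{2}$ to a generator of $T_{4}(W_{+})=T_{4}W\cong\ZZ$.
So the image of the product is generated by the image of $x_{2}^{2}$.
Together the two sequences show that
\begin{equation}
\label{equation:coker}
\pi_{7}R\cong T_{8}V/d(\pi_{8}MU),
\qquad\text{where}\qquad
d\colon\pi_{\ast}MU\to T_{\ast}(W_{+})\to T_{\ast}V .
\end{equation}
The map $d$ is a derivation, with $\pi_{\ast}MU$ acting on the target through $\pi_{\ast}T=\ZZ[x_{1}]/x_{1}^{2}$.

We now compute $T_{8}V$.
By \eqref{equation:homologyV}, the cofiber sequence $\Sigma^{2}H\ZZ\to T\to H\ZZ$ yields an exact sequence
\[
0\to H_{6}V\xrightarrow{\ x_{1}\ }T_{8}V\to H_{8}V\to 0 .
\]
Let $h\in T_{8}V$ be the image of a generator of $H_{6}V$.
The $k$-invariant of $T/2\simeq\tau_{\leq 2}(ku/2)$ is $Q_{1}$, and $Q_{1}$ maps onto $H_{6}(V;\FF_{2})$.
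So $h$ vanishes in $(T/2)_{8}V$, and we can write $h=2w$.
The class $w$ does not lie in $\ZZ\cdot h$, so it maps to the element of order $2$ in $H_{8}V$.
By \eqref{equation:images}, $dx_{4}$ maps to a generator of $H_{8}V$ modulo torsion.
Therefore $T_{8}V$ is free on $w$ and $dx_{4}$.

We have $dx_{1}=0$ for degree reasons, and $x_{1}^{2}$, $x_{2}$ act as zero on $T_{\ast}V$.
So $d$ annihilates $x_{1}^{4}$, $x_{1}^{2}x_{2}$ and $x_{2}^{2}$.
By \eqref{equation:images}, $d(x_{1}x_{3})=x_{1}\,dx_{3}$ is a unit multiple of $4h=8w$.
Thus \eqref{equation:coker} is cyclic of order $8$, generated by $w$.

Under \eqref{equation:coker}, the class $\sigma$ corresponds to the image of $\widetilde{\sigma}$ along
$\pi_{8}(MU/\Sph)\to\pi_{8}C\to T_{8}V$.
Since $T_{8}V$ is torsion free, we may compute this image rationally.
By Lemma~\ref{lemma:einvariant}, modulo $d(\pi_{8}MU)$ it is an odd multiple of
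\[
d(x_{1}^{4}+8x_{1}x_{3})/16=d(x_{1}x_{3})/2,
\]
and hence of $4w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}(ii)]
For $r\geq 3$ this is part (i) with $k=1$.
For $r\leq 2$ we have $4=0$ in the ring $\pi_{\ast}(R\wedge Z_{r})$, so $\sigma=0$ there by Proposition~\ref{proposition:pi7}.
\end{proof}

\end{document}
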